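\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\sq}{\mathfrak s}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[On the universality of $\lfloor x^2/a\rfloor+\lfloor y^2/b\rfloor+\lfloor z^2/c\rfloor$]
{On the universality of $\lfloor x^2/a\rfloor+\lfloor y^2/b\rfloor+\lfloor z^2/c\rfloor$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a conjecture of Farhi, Sun conjectured that $\lfloor x^2/a\rfloor+\lfloor y^2/b\rfloor+\lfloor z^2/c\rfloor$ represents every natural number unless $(a,b,c)$ is $(1,1,1)$ or $(2,2,2)$. Up to square factors, this has been established for only finitely many triples.

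We prove Sun's conjecture, with no exceptional integers, for all but finitely many squarefree triples satisfying $\operatorname{lcm}(a,b,c)^2\le(abc)^{1+\eta}$, where $\eta>0$ is absolute. We also prove it for $(1,m,m)$ and $(m,m,m)$ for every sufficiently large $m$, which answers two questions of Wu, Ni and Pan. Finally, for all but finitely many triples of positive integers, we show that every $n\ge\operatorname{lcm}(a,b,c)^{250}$ is represented.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Gauss and Legendre, the elements of $\N=\{0,1,2,\ldots\}$ missed by $x^2+y^2+z^2$ are the numbers $4^k(8h+7)$. Every positive definite integral ternary form misses infinitely many integers for similar local reasons. The work of Iwaniec \cite{Iw}, Duke \cite{Du}, and Duke and Schulze-Pillot \cite{DS} describes the large integers that such a form represents. It is much harder to show that a ternary expression has no exceptions at all. Proofs of this kind usually rest on a form with very few classes in its genus, and they treat one expression at a time.

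For positive integers $a,b,c$, put
$$
\F_{a,b,c}(x,y,z)=\Big\lfloor\frac{x^2}a\Big\rfloor+\Big\lfloor\frac{y^2}b\Big\rfloor+\Big\lfloor\frac{z^2}c\Big\rfloor,
\qquad \F_m=\F_{m,m,m}.
$$
Such a sum is \emph{universal} if its values on $\Z^3$ fill $\N$, and \emph{almost universal} if they omit only a finite set. The following conjectures are due to Farhi \cite{F13,F14} and Sun \cite{Sun} respectively.

\begin{conjecture}
$\F_m$ is universal for every $m\ge3$.
\end{conjecture}

\begin{conjecture}
$\F_{a,b,c}$ is universal whenever $(a,b,c)\ne(1,1,1),(2,2,2)$.
\end{conjecture}

The cases settled in the literature include:
\begin{itemize}
\item $\F_m$ for $m=3,4,8$ (see \cite{F13,F14,MAZ});
\item $\F_m$ for $m=7,9,20,24,40,104,120$ (see \cite{HKR});
\item $\F_m$ and $\F_{1,m,m}$ for $m=5,6,15$, and $\F_{1,1,m}$ for $m=2,3,4,5,6,9,21$ (see \cite{Sun}).
\end{itemize}
Write $a=\sq(a)t^2$ with $\sq(a)$ squarefree. Since
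\begin{equation}\label{scale}
\lfloor (tx)^2/a\rfloor=\lfloor x^2/\sq(a)\rfloor,
\end{equation}
the essential triples are the squarefree ones.

Wu, Ni and Pan \cite{WNP} showed that $\F_m$ is almost universal for $m\ge3$, and that so is $\F_{a,b,c}$ for pairwise coprime $a,b,c\ge5$. They left open whether any of $\F_m$, $\F_{1,m,m}$, $\F_{1,1,m}$ is universal for infinitely many squarefree $m$. Our main result gives universality for a large class of squarefree triples. We write $[a,b,c]$ for the least common multiple.

\begin{theorem}\label{T1}
There are absolute constants $\eta>0$ and $C$ with the following property. If $a,b,c$ are squarefree, $abc\ge C$ and
\begin{equation}\label{hyp}
[a,b,c]^2\le(abc)^{1+\eta},
\end{equation}
then every $n\in\N$ can be written as $\lfloor x^2/a\rfloor+\lfloor y^2/b\rfloor+\lfloor z^2/c\rfloor$ with $x,y,z\in\Z$.
\end{theorem}

For squarefree $a,b,c$, the ratio $[a,b,c]^2/(abc)$ is the product of the primes dividing exactly one of $a,b,c$, divided by $\gcd(a,b,c)$. Thus \eqref{scale} gives the following.

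\begin{corollary}
Suppose that $\sq(a)\sq(b)\sq(c)\ge C$. If no prime divides exactly one of $\sq(a),\sq(b),\sq(c)$, for instance if $abc$ is a square, then $\F_{a,b,c}$ is universal.
\end{corollary}

The method also applies when the squarefree parts are small.

\begin{theorem}\label{T2}
There are absolute constants $\eta>0$ and $C$ such that $\F_{a,m,m}$ is universal whenever $m\ge C$ and $\sq(a)\le m^\eta$.
\end{theorem}

Together, the two theorems settle two of the three questions above.

\begin{corollary}\label{C2}
Both $\F_{1,m,m}$ and $\F_m$ are universal for every sufficiently large $m$.
\end{corollary}

For almost universality we need no arithmetic condition on the triple, and the threshold is polynomial.

\begin{theorem}\label{T3}
There is an absolute constant $C$ such that, for all positive integers $a,b,c$ with $abc\ge C$, the sum $\F_{a,b,c}$ represents every integer $n\ge[a,b,c]^{250}$.
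\end{theorem}

We do not prove the two conjectures in full. The constants are not computed, and \eqref{hyp} fails for $(1,1,m)$ and for other pairwise coprime triples. Our only ineffective input is Siegel's lower bound for $L(1,\chi)$. The recent exclusion of Landau--Siegel zeros \cite{OA,Ke} makes that bound effective, but we do not rely on it.

As in \cite{WNP}, we pass to shifted lattices and congruence theta functions. A greedy argument handles $n$ up to a small power of $abc$, and the Iwaniec--Duke bound handles $n$ beyond a large power. The difficulty is the range in between. To represent $n$, it is enough to represent one integer $N$ from a short interval by a ternary form, subject to congruence conditions that control the fractional parts. We find such an $N$ with a square factor slightly \emph{larger than the length of the interval}. The Ramanujan bound in weight $2$ then saves just enough, provided that the cusp form is estimated with almost no loss in the level. The required bound for its norm is Lemma~\ref{norm}.

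That square factors of $N$ help is well known; see \cite{DS}, and Waibel's sharpening of a theorem of Golubeva \cite[Theorem 2]{Wa1}. Uniform norm bounds for theta series without congruence conditions were obtained by Blomer \cite{Bl} and Waibel \cite{Wa2}.

Section 2 contains the lemmas on shifted lattices, theta functions and short intervals. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5. Section 5 depends only on Section 2, so Theorem \ref{T3} may be used in the other two proofs.

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$, and $\{x\}$ for the fractional part. The number $\ve>0$ is arbitrarily small and may change from line to line. Implied constants depend at most on $\ve$. The divisor bound is used without comment. By \emph{Weil's bound} we mean
$$\sum_{x\bmod p}\chi(f_1(x))\,e(f_2(x)/p)\ll p^{1/2}$$
for a character $\chi$ modulo $p$ and rational functions $f_1,f_2$ over $\mathbb F_p$ of bounded degree with $f_2$ nonconstant, poles being omitted (see \cite{CP}).

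\subsection{Shifted Lattices}
Fix positive integers $A_1,A_2,A_3$ and $W\ge3$. Assume that $(A_1,A_2,A_3)=1$ and that every prime dividing two of the $A_i$ divides $W$. Put
\begin{gather*}
Q(v)=\sum_{i=1}^3A_iv_i^2,\qquad \Delta=A_1A_2A_3,\qquad u_i=(A_i,W),\qquad k_i=A_i/u_i,\\
m_i=k_iW/u_i,\qquad \kappa=k_1k_2k_3,\qquad M=4W\kappa,\qquad P=4W^2\kappa .
\end{gather*}
Let $\kappa_0$ be the largest divisor of $\kappa$ composed of primes dividing $2W$. The primes dividing $P$ are those dividing $2W\Delta$.

Let $\xi_i(v)=\{A_iv_i^2/W\}$ and $\xi=\xi_1+\xi_2+\xi_3$. These functions are constant on the cosets of $L=\bigoplus_i(W/u_i)\Z$ in $\Z^3$. We study
\begin{equation}\label{G}
G(v):=\sum_{i=1}^3\Big\lfloor\frac{A_iv_i^2}W\Big\rfloor=\frac{Q(v)}W-\xi(v).
\end{equation}

One simple estimate will be used several times. Let $H$ be a finite abelian $p$-group, and let $q:H\to\Q/\Z$ satisfy $q(\lambda v)=\lambda^2q(v)$. If $r\in\Q/\Z$ has order $p^k$, then
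\begin{equation}\label{dil}
\#\{v\in H:q(v)=r\}\le 8p^{-k}\,\#H.
\end{equation}
Indeed, dilation by units gives at least $p^k/8$ disjoint sets of this size.

For $(N,P)=1$, let
$$S(N)=\{v\in(\Z/8W\Z)^3:\ Q(v)\equiv N\pmod{8W}\}.$$
Then $S(N)=\prod_pS_p$, where $S_p$ is the set of solutions modulo $p^K\,\|\,8W$. In every solution some $A_iv_i$ is prime to $p$. By Hensel's lemma, the number of solutions modulo $p^j$ is therefore multiplied by exactly $p^2$ when $j$ increases by one, provided that $j\ge1$ (or $j\ge3$ if $p=2$). For $j\ge K$ this also holds within each coset of $L\otimes\Z_p$.

\begin{lemma}\label{good}
Suppose that the $A_i$ are pairwise coprime and that $W$ is sufficiently large. Let $(N,P)=1$ and $N\equiv A_i\pmod 8$ for some $i$. Let $\nu\in[4/3,5/3]$ satisfy $\nu\equiv N/W\pmod 1$. Then
$$\#\{v\in S(N):\xi(v)=\nu\}\gg W^{2-\ve}.$$
\end{lemma}

\begin{proof}
There are at least $p^2-p$ solutions modulo each odd $p\mid W$, and at least one modulo $8$. Hence $\#S(N)\gg W^{2-\ve}$. Also $\#S_p\le8p^{2K}$ by \eqref{dil}.

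Let $W^*$ be the largest divisor of $W$ prime to $A_2A_3$. After relabelling, we may assume that $W^*\ge W^{1/3}$. For $h\ne0$ put
$$T(h)=\sum_{v_1}\Big|\sum_{v_2,v_3:\ v\in S(N)}e(hA_2v_2^2/W)\Big|.$$
This is a product of local sums $T_p\le\#S_p$. Suppose that $p^k\,\|\,W^*$, and put $p^\gamma=p^k/(h,p^k)$. The summand in $T_p$ is then $e(h'v_2^2/p^\gamma)$ with $p\nmid h'$. We claim that
\begin{equation}\label{Tp}
T_p\ll Kp^{2K-\gamma/3}.
\end{equation}
This is trivial if $p^\gamma\le2$.

Let $\gamma=1$ with $p$ odd. The solutions with $p\mid N-A_1v_1^2$ number $O(p^{2K-1})$. For every other $v_1$, the inner sum equals
$$p^{K-1}\sum_{y\bmod p}\bigg(1+\Big(\frac{A_3(N-A_1v_1^2-A_2y^2)}p\Big)\bigg)e\Big(\frac{h'y^2}p\Big)\ll p^{K-1/2}$$
by Weil's bound. This gives \eqref{Tp}.

Let $\gamma\ge2$ and $j=\lceil\gamma/2\rceil$. For $s\in p^j\Z$ and $\lambda=A_2A_3s^2$, the substitution
$$(v_2,v_3)\mapsto(1+\lambda)^{-1}\big((1-\lambda)v_2+2A_3sv_3,\ (1-\lambda)v_3-2A_2sv_2\big)$$
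permutes $S_p$ and changes $v_2^2$ by $4A_3sv_2v_3$ modulo $p^\gamma$. Averaging over $s$ leaves only the terms with $p^{\lfloor\gamma/2\rfloor}\mid4v_2v_3$. These lie in at most $\gamma+1$ subgroups of $(\Z/p^K\Z)^3$, each of index at least $p^{\lfloor\gamma/2\rfloor}/4$. So \eqref{Tp} follows from \eqref{dil}.

Thus $T(h)\ll|h|^{1/3}W^{2-1/9+\ve}$. For $v\in S(N)$, we have $\xi(v)=\nu$ exactly when $0\le\nu-\xi_1-\xi_2<1$. For fixed $v_1$, this holds for all $\xi_2$ in a subinterval of $[0,1)$ of length at least $1/3$. Fix a trigonometric polynomial of mean $c_0>0$ that minorizes the indicator of $(-1/6,1/6)$ modulo $1$, and translate it to this subinterval for each $v_1$. The required count is then at least $c_0\#S(N)-O(W^{2-1/9+\ve})$.
\end{proof}

\subsection{Congruence Theta Functions}
For a function $\phi$ on $\Z^3/L$, let
$$\theta_\phi(z)=\sum_{v\in\Z^3}\phi(v)e(Q(v)z).$$
In this subsection $(c,d)$ denotes the bottom row of a matrix. The form $Q/W$ has even Gram matrix $\operatorname{diag}(2m_1,2m_2,2m_3)$ on $L$. By \cite[Proposition 2.1]{Sh1}, applied in the variable $Wz$, the series $\theta_\phi$ is a modular form of weight $3/2$ on
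$$\Gamma=\{\gamma\in\Gamma_0(P):d\equiv1\pmod W\}$$
with multiplier $\upsilon(\gamma)=\big(\frac{\Delta c}d\big)\epsilon_d^{-3}$. Here $\epsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod4$. We write $\widehat f(N)$ for the $N$-th Fourier coefficient of $f$, and we use the norm
$$\|f\|^2=\frac1{\operatorname{vol}(\Gamma\backslash\mathbb H)}\int_{\Gamma\backslash\mathbb H}|f|^2y^{3/2}\,\frac{dx\,dy}{y^2},$$
which is unchanged on passing to a subgroup of finite index.

Write $\theta_\phi=E_\phi+f_\phi$, where $f_\phi$ is a cusp form and $E_\phi$ is orthogonal to all cusp forms. We use Siegel's formula for shifted lattices (see \cite{Sh2}, and also \cite{KK}). If $\phi$ is the indicator of $L+\alpha$, then
\begin{equation}\label{Siegel}
\widehat E_\phi(N)=2\pi\Big(\frac N\Delta\Big)^{1/2}\prod_p\sigma_p,
\end{equation}
where $\sigma_p$ is the limit of $p^{-2j}$ times the number of solutions of $Q(v)\equiv N\pmod{p^j}$ with $v\in(L\otimes\Z_p+\alpha)/p^j\Z_p^3$.

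\begin{lemma}\label{main}
Let $\phi$ be the indicator of a subset of $\Z^3/L$, and let $(N,P)=1$. Then
$$\widehat E_\phi(N)\gg(NP)^{-\ve}(N/\Delta)^{1/2}\,W^{-2}\,\#\{v\in S(N):\phi(v)=1\}.$$
\end{lemma}

\begin{proof}
It suffices to treat one coset. By Hensel's lemma, the primes $p\mid2W$ contribute $(8W)^{-2}\#\{v\in S(N):\phi(v)=1\}$ to \eqref{Siegel}. Let $p\nmid2W$. If $p\mid N\Delta$, there are at least $p^2-p$ nonsingular solutions modulo $p$, so $\sigma_p\ge1-1/p$. Otherwise $\sigma_p=1+\chi(p)/p$, where $\chi=\big(\frac{-4N\Delta}\cdot\big)$. Now apply Siegel's bound $L(1,\chi)\gg(N\Delta)^{-\ve}$.
\end{proof}

The cusp forms on $\Gamma$ with multiplier $\upsilon$ form an orthogonal sum of at most $W$ spaces $S_{3/2}(P,\psi)$. In each of these, let $U$ be the span of the unary theta functions. Their coefficients vanish at $N$ unless $\sq(N)\mid P$. We quote two facts about $U^\perp$. In both, $t$ is squarefree and $(ts,P)=1$.
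\begin{itemize}
\item[(a)] By Shimura's correspondence and the Ramanujan bound in weight $2$, the space $U^\perp$ has an orthonormal basis of Hecke eigenforms $f$, and each satisfies $|\widehat f(ts^2)|\ll s^{1/2+\ve}|\widehat f(t)|$ (see \cite{Sh1} and \cite[Section 2]{Wa1}).
\item[(b)] For $f\in U^\perp$ and $N=ts^2$, we have $|\widehat f(N)|^2\ll P^{3/2+\ve}N^{13/14+\ve}\|f\|^2$. This is a weak form of \cite[Theorem 1]{Wa1}, which allows an arbitrary $\psi$.
\end{itemize}

\begin{lemma}\label{coef}
Let $f$ be a cusp form on $\Gamma$ with multiplier $\upsilon$. Let $N=ts^2$ be prime to $P$, where $t>1$ is squarefree. Then

{\rm(i)} $|\widehat f(N)|^2\ll P^3N^{13/14+\ve}\|f\|^2$;

{\rm(ii)} $|\widehat f(N)|^2\ll(NP)^\ve\,WN\big(W^2\kappa N^{-1/2}+\kappa_0^{1/2}s^{-1}\big)\|f\|^2$.
\end{lemma}

\begin{proof}
The spaces $U$ do not contribute to $\widehat f(N)$. So (i) follows from (b) and the Cauchy--Schwarz inequality. By (a), rescaling the coordinates of $f$ in the eigenbases gives a cusp form $f_1$ with $\widehat f_1(t)=\widehat f(N)$ and $\|f_1\|\ll s^{1/2+\ve}\|f\|$. It therefore suffices to prove (ii) when $N=t$.

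We use the classical Poincar\'e series argument (cf.\ \cite{Iw}). Fix a smooth nonzero $\omega\ge0$ supported in $[1,2]$, and put
$$\mathcal P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{\upsilon(\gamma)}(cz+d)^{-3/2}\,\omega(t\operatorname{Im}\gamma z)\,e(t\operatorname{Re}\gamma z).$$
Let $\langle\,,\rangle$ be the Petersson product without division by the volume. Unfolding gives $|\langle f,\mathcal P\rangle|\asymp t^{-1/2}|\widehat f(t)|$ and
$$\langle\mathcal P,\mathcal P\rangle\ll t^{-1/2}+\sum_{c\ne0,\ P\mid c}|K(c)|\int_{\mathbb H}\omega(ty)\,\omega\Big(\frac{ty}{|cz|^2}\Big)\frac{dx\,dy}{|cz|^{3/2}y^{1/2}},$$
where
$$K(c)=\sum_{\substack{d\bmod c,\ (c,d)=1\\ d\equiv1\ (\mathrm{mod}\ W)}}\overline{\upsilon(\gamma)}\,e\Big(\frac{t(d+\bar d)}c\Big).$$
On the support of the integrand, $y\asymp1/t$ and $|cz|\asymp1$. So the integral is $O(t^{-1/2}/|c|)$, and it vanishes for $|c|>2t$.

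Write $|c|=c_1c_2$, where $c_2$ is the largest divisor prime to $2W$. Then $4W^2\kappa_0\mid c_1$ and $\kappa/\kappa_0\mid c_2$. By quadratic reciprocity, $K(c)$ is the product of a sum modulo $c_1$ with at most $c_1/W$ terms and a Kloosterman sum modulo $c_2$ twisted by a real character. The Weil--Sali\'e bound for the latter (see the proof of Theorem 1 in \cite{Wa1}) gives
$$|K(c)|\ll(c_1/W)\,(t,c_2)^{1/2}c_2^{1/2+\ve}.$$
Since $(t,\kappa)=1$, summing over $c_2\le2t/c_1$ and then over $c_1$ yields
$$\sum_{0<|c|\le2t,\ P\mid c}\frac{|K(c)|}{|c|}\ll\frac{\kappa_0t^{1/2+\ve}}{W\kappa}\sum_{c_1}c_1^{-1/2}\ll(tP)^\ve\,\frac{(\kappa_0t)^{1/2}}{W^2\kappa}.$$
As $\operatorname{vol}(\Gamma\backslash\mathbb H)\ll WP^{1+\ve}$, the Cauchy--Schwarz inequality proves (ii).
\end{proof}

To estimate $\|f_\phi\|$, we use the Weil representation and its action on the Heisenberg group \cite{We}. Let
$$D=\bigoplus_{i=1}^3\Z/2m_i\Z,\qquad q(w)=\sum_{i=1}^3\frac{w_i^2}{4m_i},\qquad B(u,w)=\sum_{i=1}^3\frac{u_i'w_i}{2m_i},$$
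where $u=(u_1',u_2',u_3')$. Modulo $1$, both $q$ and $B$ are defined on $D$ and are killed by $M$, and $B$ is nondegenerate. The map $v\mapsto(2k_iv_i)_i$ embeds $\Z^3/L$ in $D$ and carries $Q/W$ to $q$. Extending $\phi$ by zero to $D$, we get
$$\theta_\phi(\tau/W)=\Theta_\phi(\tau):=\sum_{w\in\Z^3}\phi(w)e(q(w)\tau).$$

For integers $\alpha,\beta$, the formula
$$\pi_{\alpha,\beta}(u)\phi(v)=e\big(\alpha\beta q(u)+\alpha B(u,v)\big)\,\phi(v+\beta u)$$
defines a unitary representation $u\mapsto\pi_{\alpha,\beta}(u)$ of $D$ on $\ell^2(D)$. Put
\begin{equation}\label{mu}
\mu_{\alpha,\beta}(w)=\frac1{\#D}\sum_{u\in D}e(-B(u,w))\,\langle\pi_{\alpha,\beta}(u)\phi,\phi\rangle.
\end{equation}
This is the squared length of an orthogonal projection of $\phi$, so it lies in $[0,\langle\phi,\phi\rangle]$. Let $\mu(w)$ be its average over the pairs $(\alpha,\beta)$ modulo $M$ with $(\alpha,\beta,M)=1$. Replacing $u$ by $\lambda u$ shows that $\mu(\lambda w)=\mu(w)$ for $(\lambda,M)=1$.

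\begin{lemma}\label{cusps}
We have
$$W^{3/2}\|f_\phi\|^2\ll\mu(0)+\sum_{r>0}r^{-1/2}e^{-r}\Big(\sum_{w\in\Z^3,\ q(w)=r}\mu(w)^{1/2}\Big)^2.$$
\end{lemma}

\begin{proof}
Define unitary operators by
$$\mathsf T\phi(w)=e(q(w))\phi(w),\qquad\mathsf S\phi(w)=(\#D)^{-1/2}\sum_{v\in D}e(-B(v,w))\phi(v).$$
Then $\Theta_\phi(\tau+1)=\Theta_{\mathsf T\phi}(\tau)$, and $\Theta_\phi(-1/\tau)=(\tau/i)^{3/2}\Theta_{\mathsf S\phi}(\tau)$ by Poisson summation. Direct substitution gives
$$\mathsf T^{-1}\pi_{\alpha,\beta}\mathsf T=\pi_{\alpha+\beta,\beta},\qquad\mathsf S^{-1}\pi_{\alpha,\beta}\mathsf S=\pi_{-\beta,\alpha}.$$
Let $\gamma\in\mathrm{SL}_2(\Z)$ have first column $(\alpha,\beta)^t$. Writing $\gamma$ as a word in the two generators, we obtain a unitary $\rho$ with $\Theta_\phi|\gamma=\Theta_{\rho\phi}$ and $\rho^{-1}\pi_{1,0}\rho=\pi_{\alpha,\beta}$. Since $\pi_{1,0}(u)$ is multiplication by $e(B(u,\cdot))$, it follows that
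\begin{equation}\label{rho}
|\rho\phi(w)|^2=\mu_{\alpha,\beta}(w).
\end{equation}

Tile $\Gamma(M)\backslash\mathbb H$ by translates of the standard fundamental domain. Let $\Theta^*$ be obtained from $\Theta_\phi$ by removing, at each cusp, the constant term of $\Theta_\phi|\gamma$ in the region $y>1$. The removed part is orthogonal to cusp forms. Hence $f_\phi(\tau/W)$ is an orthogonal projection of $\Theta^*$, and $W^{3/2}\|f_\phi\|^2\le\|\Theta^*\|^2$.

Enlarge each tile to a half-strip $y\ge\sqrt3/2$, and apply Parseval's identity over the $M$ tiles at each cusp. As
$$\int_{\sqrt3/2}^\infty e^{-4\pi ry}y^{-1/2}\,dy\ll r^{-1/2}e^{-r},$$
we find that $\|\Theta^*\|^2$ is at most a constant times the average over $\gamma$ of
$$|\rho\phi(0)|^2+\sum_{r>0}r^{-1/2}e^{-r}\Big|\sum_{q(w)=r}\rho\phi(w)\Big|^2.$$
Minkowski's inequality and \eqref{rho} complete the proof.
\end{proof}

\subsection{Squares in Short Intervals}
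The first lemma is the greedy argument familiar from Bambah and Chowla \cite{BC}.

\begin{lemma}\label{greedy}
If $\max(a,b,c)\ge72$, then $\F_{a,b,c}$ represents every $n\in\N$ with $n+1\le72^{-4}(abc)^{7/3}$.
\end{lemma}

\begin{proof}
Assume that $a\le b\le c$. Suppose that $n+1\le Y$, and take the largest $x$ with $\lfloor x^2/a\rfloor\le n$. The remainder $n'=n-\lfloor x^2/a\rfloor$ satisfies
$$n'<(2x+1)/a\le3(Y/a)^{1/2}.$$
In particular $n'+1\le4(Y/a)^{1/2}$ if $Y\ge a$. Start with $Y=ab^2(c/72)^4$, which is at least $72^{-4}(abc)^{7/3}$, and use the denominators $a,b,c$ in turn. The next two values of $Y$ are $4b(c/72)^2$ and $c/9$. So the last remainder is less than $1$.
\end{proof}

\begin{lemma}\label{square}
There is an absolute $\sigma\in(0,1/20]$ such that the following holds for all large $W$. Let $W^5\le X\le W^{1300}$, let $R\le W^3$ be a positive even integer, and let $r$ be odd. Then $(X,X+W/3]$ contains a nonsquare integer $N$ with $(N,R)=1$ and $N\equiv r\pmod8$ that is divisible by $\ell^2$ for some $\ell>W^{1/2+\sigma}$.
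\end{lemma}

\begin{proof}
There is an absolute $\sigma_0\in(0,1/2]$ such that
\begin{equation}\label{vdC}
\sum_{Y<x\le2Y}e(FY^2/x^2)\ll Y^{1-\sigma_0}\qquad(Y\le F\le Y^{6000}).
\end{equation}
To see this, choose $k\ge2$ so that $\lambda=F/Y^k$ lies in $[Y^{-3/2},Y^{-1/2})$. Van der Corput's test \cite[Theorems 5.9, 5.11 and 5.13]{Ti} bounds the sum by
$$O\big(Y\lambda^{1/(2^k-2)}+Y^{1-4/2^k}\lambda^{-1/(2^k-2)}\big),$$
and both terms save a fixed power of $Y$.

Put $\sigma=\sigma_0/10$, $Z=W^{1/2+\sigma}$ and $\delta=W/(12Z^2)$. We count the pairs $(\ell,N')$ with
$$Z<\ell\le2Z,\qquad 0<N'-X/\ell^2\le\delta,\qquad N'\equiv r\pmod8,\qquad(\ell N',R)=1.$$
By M\"obius inversion, replace the last condition by $d\mid\ell$ and $d'\mid N'$, where $d,d'\mid R$ and $d'$ is odd. Then $N'$ lies in one class $r'$ modulo $8d'$. So we must count the multiples $\ell$ of $d$ for which $(r'-X/\ell^2)/(8d')$ lies in $(0,\delta/(8d')]$ modulo $1$. We claim that their number is
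$$\frac{\delta Z}{8dd'}+O(Z^{1-\sigma_0}\log W).$$
This is trivial if $d>Z^{1/2}$. Otherwise, apply the Erd\H os--Tur\'an inequality with frequencies $1\le h\le W$. The resulting sums are of the form \eqref{vdC}, with $W^{1/4}\le Y=Z/d\le W^{11/20}$ and $F=hX/(8d'Z^2)\in[W^{4/5},W^{1301}]$. This proves the claim.

Since $\delta\gg W^{-\sigma_0/5}$ and $Z^{-\sigma_0}\le W^{-\sigma_0/2}$, there are $\gg\delta ZW^{-\ve}\gg W^{2/5}$ pairs. Each gives an integer $N=\ell^2N'$ in $(X,X+W/3]$ with the stated congruence and divisibility properties. Each $N$ arises $O(W^\ve)$ times, and the interval contains at most one square. So some $N$ is not a square.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We keep the notation of Section 2. Call $(A_1,A_2,A_3;W)$ \emph{reduced} if the $A_i$ are pairwise coprime and
$$g:=W/(u_1u_2u_3)$$
is squarefree and prime to $\Delta$. In that case
\begin{equation}\label{ids}
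m_1=gu_2u_3k_1,\qquad m_1m_2m_3=g\kappa W^2,\qquad W/\Delta=g/\kappa.
\end{equation}
In the next two lemmas the data are reduced, $\kappa\le W^2$ and $(N,P)=1$. For $h\in\Z^3$, let
\begin{equation}\label{phih}
\phi_h(v)=\begin{cases}e\big(\sum_ih_iA_iv_i^2/W\big)&\text{if }Q(v)\equiv N\pmod W,\\0&\text{otherwise.}\end{cases}
\end{equation}
To $w\in\Z^3$ we attach
$$d_0=(w_1,w_2,w_3,g),\qquad d_1=(w_2,w_3,u_1g/d_0),$$
and $d_2,d_3$ defined symmetrically. These are pairwise coprime divisors of $W$.

\begin{lemma}\label{local}
For $\phi=\phi_h$ we have, uniformly in $h$ and $N$,
$$\mu(w)\ll W^\ve\,\frac{\kappa_0}{W\kappa}\,d_0^2d_1d_2d_3.$$
\end{lemma}

\begin{proof}
The group $D$ is the orthogonal sum of its $p$-parts $D_p$, and $\phi=\bigotimes_p\phi_p$ with $|\phi_p|\le1$. If $p^k\,\|\,W$, then $q$ takes a single value, of order $p^k$, on the support of $\phi_p$. By \eqref{mu} and the Chinese remainder theorem, $\mu=\prod_p\mu_p$. If $2\nmid\Delta$, then $\#D_2\le64$ and $\mu_2\ll1$. Up to symmetry, three cases remain.

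\medskip
{\it Case} 1. $p\mid g$ and $p$ is odd.

Here $D_p\cong\mathbb F_p^3$. The pairs with $p\mid\beta$ have proportion $1/(p+1)$, and for them $\mu_{\alpha,\beta}\le1$. For $p\nmid\beta$, substituting $v'=v+\beta u$ in \eqref{mu} gives
$$\mu_{\alpha,\beta}(w)=p^{-3}\Big|\sum_{v\in D_p}\phi_p(v)\,e\big(\bar\beta(\alpha q(v)-B(v,w))\big)\Big|^2.$$
Since $q$ is constant on the support of $\phi_p$, this equals $p^{-3}|\Sigma|^2$, where
$$\Sigma=\frac1p\sum_{j\bmod p}e\Big(\frac{-jr}p\Big)\prod_{i=1}^3\ \sum_{x\bmod p}e\Big(\frac{(j+h_i)b_ix^2+l_ix}p\Big).$$
Here $p\nmid rb_1b_2b_3$, and $p\mid l_i$ exactly when $p\mid w_i$. Let $z$ be the number of $i$ with $p\mid w_i$.

Evaluating the Gauss sums, we see that the $j$ with all $j+h_i\not\equiv0$ contribute, in absolute value,
$$p^{1/2}\bigg|\sum_j\Big(\frac{\prod_i(j+h_i)}p\Big)\,e\Big(\frac{-jr-\sum_il_i^2\,\overline{4b_i(j+h_i)}}p\Big)\bigg|\ll p.$$
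Weil's bound applies because the phase has a simple pole at infinity. Now consider a $j$ for which exactly $s\ge1$ of the $j+h_i$ vanish. Its term is zero unless $s\le z$, and it has size at most $p^{(1+s)/2}$. Hence
$$\mu_p(w)\ll p^{-1}\,p^{\max(0,z-1)}.$$
The last factor is the $p$-part of $d_0^2d_1d_2d_3$.

\medskip
{\it Case} 2. $p\mid A_1$ and $p\nmid2W$.

Let $p^j\,\|\,\kappa$. Then $D_p$ is cyclic of order $p^j$, and $\phi_p$ is the indicator of $0$. Only the $u$ with $\beta u=0$ contribute to \eqref{mu}, so $\mu_{\alpha,\beta}\le(\beta,p^j)p^{-j}$. Averaging gives $\mu_p\ll(j+1)p^{-j}$.

\medskip
{\it Case} 3. $p\mid A_1$ and $p\mid2W$.

Let $p^k\,\|\,W$, so that $p^k\,\|\,u_1$. Put $R=p^k$ for odd $p$, and $R=2^{k+1}$ for $p=2$. The function $\phi_p$ is the product of the indicator of $0$ in the first coordinate and a function $\phi'$ on $D'\cong(\Z/R\Z)^2$. The first factor contributes at most $1$ to each $\mu_{\alpha,\beta}$. So it suffices to bound the quantity $\mu'$ attached to $(D',\phi')$, and we regard $w$ as an element of $D'$. Let $V$ be the support of $\phi'$.

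By invariance under unit dilations, and then by positivity,
$$\mu'(w)\ll M_p^{-3}\sum_{\lambda,\alpha,\beta\bmod M_p}\mu'_{\alpha,\beta}(\lambda w),$$
where $M_p$ is the $p$-part of $M$ and the sums are unrestricted. Insert \eqref{mu} and sum over $\lambda$ and $\alpha$. This gives
$$\mu'(w)\ll\frac{\#\{(\beta,u,v):\ u\in w^\perp,\ v\in V,\ \beta q(u)+B(u,v)=0\}}{M_pR^2},$$
the equation being in $\Q/\Z$.

Fix $u$, and let $o$ be the order of $q(u)$. There are $M_p/o$ values of $\beta$ if $v\in(ou)^\perp$, and none otherwise. Write $\ord(u)$ for the order of $u$ in $D'$. The subgroup $(ou)^\perp$ has at most $R^2o/\ord(u)$ elements. By \eqref{dil}, it contains $O(Ro/\ord(u))$ points of $V$. Therefore
$$\mu'(w)\ll\frac1R\sum_{u\in w^\perp}\frac1{\ord(u)}.$$
The group $w^\perp$ is a product of cyclic groups of orders $R$ and $R/\ord(w)$. So it has at most $p^iR/\ord(w)$ elements of order $p^i$. We conclude that
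$$\mu_p(w)\ll\frac{k+1}{\ord(w)}\ll(k+1)\frac{(w_2,w_3,p^k)}{p^k}.$$

Multiplying the local bounds proves the lemma.
\end{proof}

\begin{lemma}\label{norm}
Uniformly in $h$ and $N$,
$$\|f_{\phi_h}\|^2\ll W^{-3/2+\ve}\kappa_0^2\,(1+W/\Delta).$$
\end{lemma}

\begin{proof}
We insert Lemma \ref{local} into Lemma \ref{cusps} and count pairs of vectors of equal length. (Counts of this type also govern the theta norms in \cite{Wa2,KNS}.) The term $\mu(0)\ll W^\ve\kappa_0g/\kappa$ is acceptable.

By the Cauchy--Schwarz inequality, at the cost of a factor $W^\ve$ we may fix $d_0,\ldots,d_3$ and the nonempty set $I=\{i:w_i\ne0\}$. Put $H=d_0^2d_1d_2d_3$. Let $\mathcal N(T)$ count the pairs $(w,w')$ of this type with $q(w)=q(w')\le T$. Every nonzero value of $q$ is at least $1/M$. By dyadic summation and \eqref{ids}, it suffices to prove
\begin{equation}\label{pairs}
H\mathcal N(T)\ll W^\ve\,(T^{1/2}+T^3)\,\kappa_0W(g+\kappa).
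\end{equation}
Note that $(m_1m_2m_3)^{1/2}=W(g\kappa)^{1/2}\le W(g+\kappa)$.

Write $w_1=d_0d_2d_3x_1$, and symmetrically for $w_2,w_3$ and for $w'$. Then
$$q(w)=\sum_i\frac{x_i^2}{X_i}=\frac{d_0^2}M\sum_ib_ix_i^2,\qquad X_1=\frac{4m_1}{(d_0d_2d_3)^2},\quad b_1=u_1k_2k_3(d_2d_3)^2,$$
with the other $X_i,b_i$ defined symmetrically. Recall that a positive diagonal binary form with integer coefficients represents an integer $l\ge1$ in $O(l^\ve)$ ways, uniformly in the form.

If $I=\{1\}$, then $H\mathcal N(T)\ll H(TX_1)^{1/2}\ll d_0d_1(Tm_1)^{1/2}$. This is $O(T^{1/2}W(g\kappa)^{1/2})$, because $d_0d_1\le gu_1$.

If $I=\{1,2\}$, then
$$H\mathcal N(T)\ll(MT)^\ve HT(X_1X_2)^{1/2}\ll(MT)^\ve T(m_1m_2)^{1/2}.$$

Let $I=\{1,2,3\}$, and put $y_i=x_i^2-x_i'^2$. The pairs with some $y_i=0$ contribute
$$\ll(MT)^\ve HT^{3/2}(X_1X_2X_3)^{1/2}\ll(MT)^\ve T^{3/2}(m_1m_2m_3)^{1/2}$$
to $H\mathcal N(T)$. Each $y$ with $y_1y_2y_3\ne0$ comes from $O((MT)^\ve)$ pairs, and it satisfies
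$$b_1y_1+b_2y_2+b_3y_3=0,\qquad|y_i|\le TX_i.$$
Suppose first that all integer solutions of this system are proportional. Then at most $2T(X_1X_2X_3)^{1/3}$ of them have $y_1y_2y_3\ne0$. This is acceptable, since $H(X_1X_2X_3)^{1/3}\ll(m_1m_2m_3)^{1/3}$.

Otherwise, project to $(y_2,y_3)$. We obtain points of a lattice of determinant $b_1/(b_1,b_2,b_3)$ in a symmetric rectangle containing two independent lattice points. Their number is
$$\ll T^2X_2X_3\frac{(b_1,b_2,b_3)}{b_1}\ll T^2\,\frac{gW\,(b_1,b_2,b_3)}{(d_0d_1d_2d_3)^4}.$$
A prime factor of $g$ divides at most one of $d_1,d_2,d_3$, so it does not divide every $b_i$. For a prime $p\mid A_1$, the $p$-parts of $b_1$ and $b_2$ are those of $u_1$ and $k_1d_1^2$. Hence $(b_1,b_2,b_3)\le\kappa_0(d_1d_2d_3)^2$. The contribution to $H\mathcal N(T)$ is therefore $O((MT)^\ve T^2\kappa_0gW)$, and \eqref{pairs} follows.
\end{proof}

We can now treat the intermediate range. Put $\eta_0=\sigma/5\le1/100$, with $\sigma$ as in Lemma \ref{square}.

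\begin{proposition}\label{mid}
Let $(A_1,A_2,A_3;W)$ be reduced, with $W$ sufficiently large, $\Delta\le W^{1+\eta_0}$ and $\kappa_0\le W^{\eta_0}$. Then $G$ represents every integer $n$ with
$$W^{9/2}\kappa^2\le n\le W^{1250}.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{square} with $X=W(n+4/3)$, with $R=2W\kappa$, and with $r$ an odd member of $\{A_1,A_2,A_3\}$. We obtain $N=ts^2$ prime to $P$, where $t>1$ is squarefree and $s>W^{1/2+5\eta_0}$. Moreover $\nu:=N/W-n$ lies in $(4/3,5/3]$.

Let $\phi$ be the indicator of $\{v:\xi(v)=\nu\}$. By \eqref{G}, it suffices to show that $\widehat\theta_\phi(N)>0$. Since $N\le W^{1300}$, Lemmas \ref{good} and \ref{main} give
\begin{equation}\label{lower}
\widehat E_\phi(N)\gg W^{-\ve}(N/\Delta)^{1/2}.
\end{equation}

The function $\phi$ is supported on the $v$ with $Q(v)\equiv N\pmod W$. For these $v$ we have $\xi(v)-\nu\in\{-1,0,1\}$, and so
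$$\phi(v)=\frac12+\frac12\,e(-\nu/2)\prod_{i=1}^3e(\xi_i(v)/2).$$
Summing a geometric series shows that
$$e(\{j/W\}/2)=\sum_{l\bmod W}c_l\,e(lj/W)\qquad\text{with}\qquad\sum_l|c_l|\ll\log W.$$
Thus $\phi$ is a linear combination of the functions \eqref{phih}, and the absolute values of the coefficients have sum $O(\log^3W)$. By Lemma \ref{norm} and the hypotheses,
$$\|f_\phi\|^2\ll W^{-1/2+3\eta_0+\ve}\Delta^{-1}.$$
Since $N^{1/2}\ge W^{11/4}\kappa$, Lemma \ref{coef}(ii) yields
$$|\widehat f_\phi(N)|^2\ll\frac N\Delta\,W^{1/2+4\eta_0}\Big(\frac{W^2\kappa}{N^{1/2}}+\frac1s\Big)\ll\frac N\Delta\,W^{-\eta_0}.$$
Together with \eqref{lower}, this gives $\widehat\theta_\phi(N)>0$ for large $W$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
Take $\eta=\eta_0/5$, and write $(a_1,a_2,a_3)=(a,b,c)$. Let $g=\gcd(a,b,c)$. Let $k_i$ be the product of the primes dividing $a_i$ alone, and let $u_i$ be the product of the primes dividing the other two entries but not $a_i$. Put
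$$W=gu_1u_2u_3,\qquad A_i=u_ik_i.$$
These data are reduced, the notation agrees with that used above, and $\kappa_0\le2$. Since $(k_iv_i)^2/a_i=A_iv_i^2/W$, every value of $G$ is a value of $\F_{a,b,c}$.

We have $[a,b,c]=W\kappa$ and $abc=g\kappa W^2$. So \eqref{hyp} says that $\kappa\le g(abc)^\eta$. It follows that $abc\le W^4(abc)^\eta$, whence $abc\le W^5$. In particular $W$ is large, and $\Delta/W=\kappa/g\le W^{\eta_0}$. We distinguish three ranges.

{\it Case} 1. $n<W^{9/2}\kappa^2$. Since $abc\ge\kappa^2W^{2-\eta_0}$, we have $(abc)^{7/3}\ge\kappa^2W^{23/5}$. So Lemma \ref{greedy} applies.

{\it Case} 2. $W^{9/2}\kappa^2\le n\le W^{1250}$. Proposition \ref{mid} applies.

{\it Case} 3. $n>W^{1250}$. Then $n>[a,b,c]^{250}$, and Theorem \ref{T3} applies.

Hence every $n\in\N$ is represented.\qed

\section{Proof of Theorem \ref{T2}}

\noindent{\bf Proof of Theorem \ref{T2}.}
Take $\eta=\eta_0/5$ again. By \eqref{scale}, we may replace $a$ by $\sq(a)$, so that $a\le m^\eta$. Put
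$$W=m,\qquad A_1=am,\qquad A_2=A_3=1.$$
These data are reduced, with $g=1$, $\kappa=a$ and $\Delta=am$. Moreover $G(v)=\F_{a,m,m}(av_1,v_2,v_3)$.

Let $m$ be large. Lemma \ref{greedy} covers $n<a^2m^{9/2}$, because $(am^2)^{7/3}\ge a^2m^{14/3}$. Proposition \ref{mid} covers $a^2m^{9/2}\le n\le m^{1250}$. Theorem \ref{T3} covers all larger $n$, because $[a,m,m]\le m^2$.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{C2}.}
For $\F_{1,m,m}$, take $a=1$ in Theorem \ref{T2}. For $\F_m$, take $a=m$ if $\sq(m)\le m^\eta$. Otherwise $\sq(m)$ is large, so $\F_{\sq(m)}$ is universal by Theorem \ref{T1}. Then $\F_m$ is universal by \eqref{scale}.\qed

\section{Proof of Theorem \ref{T3}}

Assume that $a\le b\le c$. Put $W=[a,b,c]$ and $A_1=W/a$, $A_2=W/b$, $A_3=W/c$. The assumptions of Section 2.1 hold, with
$$G=\F_{a,b,c},\qquad\kappa=1,\qquad P=4W^2,\qquad\Delta\le W^2,$$
and $m_1=a$, $m_2=b$, $m_3=c$. Also $c\ge W^{1/3}$, and $W\ge(abc)^{1/3}$ is large. Let $n\ge W^{250}$.

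We first choose a coset of $L$. Since the $A_i$ have no common factor, the Chinese remainder theorem gives $\alpha_1,\alpha_2$ such that $A_1\alpha_1^2+A_2\alpha_2^2$ is prime to $A_3$. Choose $j\in\{0,\ldots,7\}$ with
$$j\equiv n-\lfloor\alpha_1^2/a\rfloor-\lfloor\alpha_2^2/b\rfloor\pmod8.$$
The integers $\alpha_3\ge0$ with $\lfloor\alpha_3^2/c\rfloor=j$ are those in an interval of length at least $c^{1/2}/6$. For each $p\mid2W$, the condition $p\nmid Q(\alpha)$ excludes at most $\min(2,p-1)$ classes of $\alpha_3$ modulo $p$. By inclusion--exclusion, the number of remaining $\alpha_3$ is at least
$$\frac{c^{1/2}}{12}\prod_{2<p\mid W}\Big(1-\frac2p\Big)-O(W^\ve)\ge2.$$
Each of them gives a different integer
$$N=Q(\alpha)+W(n-G(\alpha))=W(n+\xi(\alpha))\in[Wn,Wn+3W).$$
This interval contains at most one square, so we may choose $\alpha$ with $N$ not a square. Since $G(\alpha)\equiv n\pmod8$, we have $N\equiv Q(\alpha)\pmod{8W}$. Thus $(N,P)=1$ and $\alpha\in S(N)$.

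Let $\phi$ be the indicator of $L+\alpha$. By Lemma \ref{main},
$$\widehat E_\phi(N)\gg N^{1/2-\ve}W^{-3}.$$
As $\mu(w)\le\langle\phi,\phi\rangle=1$, Lemma \ref{cusps} gives
$$\|f_\phi\|^2\ll M^{1/2}\Big(\sum_{w\in\Z^3}e^{-q(w)/2}\Big)^2\ll W^{1/2}abc\le W^4.$$
So $|\widehat f_\phi(N)|\ll W^5N^{13/28+\ve}$ by Lemma \ref{coef}(i). Since $N\ge W^{251}$ and $251>8\cdot28$, the Eisenstein term dominates when $W$ is large. Hence some $v\in L+\alpha$ has $Q(v)=N$, and \eqref{G} gives
$$\F_{a,b,c}(v)=N/W-\xi(\alpha)=n.$$
This proves Theorem \ref{T3}.\qed

\end{document}
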